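\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\Off}{\mathsf{Off}}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[The Equilibrium of a Large Reversible CRN]{The Equilibrium of a Large Reversible Chemical Reaction Network is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant distribution of a closed stochastic chemical reaction network (CRN) with mass action kinetics is studied when the number of molecules grows and the rate constants are fixed. For every computable binary sequence, we construct a reversible CRN whose deterministic equation has three positive equilibria, all hyperbolic and two of them stable. As the system grows, its invariant distribution concentrates on one or the other stable equilibrium, in the order prescribed by the sequence. This holds on an open set of rate constants. Consequently, the invariant distributions of a reversible CRN can robustly fail to converge or to satisfy a large deviation principle. When they converge, the limit may differ from the one designated by the Freidlin--Wentzell quasi-potential, and no algorithm can identify it. The cause is a boundary effect: the selection is made in a set of states of exponentially small probability, where twelve catalysts have one copy each.
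\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equilibrium of a stochastic chemical reaction network (CRN) with a large number of molecules. A CRN with $n$ species is a finite set $\mathcal R$ of reactions $r=(y_r^-\rightharpoonup y_r^+)$ between \emph{complexes} $y_r^\pm\in\N^n$. Under the law of mass action, reaction $r$ moves the state from $x\in\N^n$ to $x+y_r^+-y_r^-$ at rate
\begin{equation}\label{Rate}
\kappa_r\,x^{(y_r^-)},\qquad\text{where}\quad x^{(y)}=\prod_{i=1}^n x_i(x_i-1)\cdots(x_i-y_i+1).
\end{equation}
Let $(X(t))$ be the resulting Markov process. Suppose that all complexes have the same size $\|y\|=y_1+\cdots+y_n=k$ and that the initial state is of order $N$. On bounded time intervals, $X(t/N^{k-1})/N$ is then close to a solution of
\begin{equation}\label{ODE}
\dot z=\sum_{r\in\mathcal R}\kappa_r\,z^{y_r^-}\,(y_r^+-y_r^-).
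\end{equation}
For such a CRN, the volume scaling of Kurtz~\cite{Kurtz} and the scaling by the norm of the initial state with fixed rate constants, proposed by Laurence and Robert~\cite{LR}, differ only by the unit of time.

Laurence and Robert point to two obstacles to a general scaling theory:
\begin{enumerate}
\item hierarchies of more than two timescales;
\item boundary effects, which occur when a species has so few copies that some reactions are blocked.
\end{enumerate}
Their examples concern the return from a large state. One could hope that these obstacles disappear at equilibrium when the boundary repels the solutions of~\eqref{ODE}, since all species are then abundant with overwhelming probability. We show that they can still decide the macroscopic equilibrium, and that they can do so according to an arbitrary algorithm.

\subsection{Scaling Pictures at Equilibrium}
Let $\pi_N$ be the law of $X/N$ at equilibrium. Its limit points are invariant under~\eqref{ODE}. When this equation has several stable equilibria, the first question is which of them is selected. The second is whether the rescaled \emph{non-equilibrium potential} $-N^{-1}\log\pi_N$ has a limit.

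For complex balanced CRNs the invariant distribution has a product form~\cite{ACK}. Anderson, Craciun, Gopalkrishnan and Wiuf~\cite{ACGW} proved that the potential then converges to a Lyapunov function of~\eqref{ODE}. They also treated birth and death models, and asked how far the property extends.

In general, the expected answer is given by the theory of Freidlin and Wentzell~\cite{FW}. Of two stable equilibria, the selected one should be the one that is harder to leave, as measured by the quasi-potential. Agazzi, Dembo and Eckmann~\cite{ADE} established the corresponding sample path and exit time estimates for strongly endotactic CRNs without siphons. A \emph{siphon} is a set of species which remain absent once they are all absent.

\subsection{Reversibility}
A CRN is \emph{reversible} if the reverse of each reaction is a reaction. This is a property of the graph only, and the Markov process need not be reversible in time. A CRN is \emph{weakly reversible} if each reaction lies on a directed cycle.

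Without such an assumption, extinction may separate the stochastic model from the deterministic one~\cite{AEJ}. Recent preprints show that weak reversibility makes both models stable. The solutions of~\eqref{ODE} are permanent: they are attracted by a compact set of positive states~\cite{OAI}. The Markov process is positive recurrent, see Cappelletti and Cuniberti~\cite{CC}, Peng et al.~\cite{Peng} and, for two species, Agazzi et al.~\cite{AACLM}. The distributions $\pi_N$ therefore exist for all these networks, and it remains to describe their limit.

\subsection{The Main Result}
The species of the CRNs below are divided into $17$ \emph{pools}. The number of molecules in each pool is conserved, and these quantities span the linear conservation laws. The states with $N$ molecules in each pool and no zero coordinate lie in one closed irreducible class. We write $\pi_N$ for the law of $x/N$ under the invariant distribution of this class, and $\mathcal P$ for the set of $z\in\R_+^n$ whose sum over each pool is $1$. The quasi-potential $V$ is defined in Section~\ref{ModelSec}.

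\begin{theorem}\label{Main}
From a program for a sequence $(\sigma_k)\in\{0,1\}^{\N}$, one can compute a reversible CRN whose complexes all have size $13$, a non-empty open box $\mathcal K$ of rate constants with rational vertices, and an increasing sequence of integers $(N_k)$, such that the following holds for every $\kappa\in\mathcal K$.
\begin{enumerate}
\item Equation~\eqref{ODE} has exactly three positive equilibria $z_0$, $z_*$, $z_1$ in $\mathcal P$. They are hyperbolic relative to $\mathcal P$, the points $z_0$ and $z_1$ are stable, and every positive solution in $\mathcal P$ converges to one of the three.
\item For $j\in\{0,1\}$, let $I_j$ consist of the integers $N_k$ with $\sigma_k=j$, and of all integers in the intervals $[N_k,N_{k+1}]$ with $\sigma_k=\sigma_{k+1}=j$. Then
\[
\pi_N\longrightarrow\delta_{z_j}\qquad\text{as } N\to+\infty \text{ in } I_j .
\]
\item Whatever the sequence $(\sigma_k)$, one has $V(z_1,z_0)<V(z_0,z_1)$.
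\end{enumerate}
\end{theorem}

In particular, $(\pi_N)$ converges if and only if $(\sigma_k)$ is eventually constant.

\begin{corollary}\label{Cor}
Consider reversible CRNs with property~(a) of Theorem~\ref{Main}.
\begin{enumerate}
\item There is one for which, on an open set of rate constants, $(\pi_N)$ has no limit and satisfies no large deviation principle with speed $N$.
\item There is one for which, on an open set of rate constants, $(\pi_N)$ converges to the stable equilibrium that is the easier to leave according to the quasi-potential.
\item For rational rate constants, no algorithm decides whether $(\pi_N)$ converges. No algorithm determines which stable equilibrium is selected, even under the promise that one of them is.
\end{enumerate}
\end{corollary}

The theorem cannot hold for all rate constants, since a reversible CRN with equal constants is complex balanced. The construction uses siphons and complexes of large size, and we do not know whether it can be carried out with binary CRNs.

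\subsubsection*{Related Work}
The simulation of counter machines by a single ``leader'' molecule goes back to Angluin, Aspnes and Eisenstat~\cite{AAE} and to Soloveichik, Cook, Winfree and Bruck~\cite{SCWB}. These simulations use irreversible reactions and a prepared initial state, and neither is available here. Gamarnik~\cite{Gamarnik} proved undecidability results for the invariant distributions of constrained random walks. Transitions induced by small copy numbers were observed by Togashi and Kaneko~\cite{TK}, and their effect on mixing times is studied in~\cite{FKY}.

The closest analogue of Theorem~\ref{Main} is the non-convergence of Gibbs measures at zero temperature, see van Enter and Ruszel~\cite{vER} and Chazottes and Hochman~\cite{CH}. The idea of prescribing the limit points by a computation comes from~\cite{CH} and from Gayral, Sablik and Taati~\cite{GST}. Our construction also uses Schl\"ogl's bistable model~\cite{Schlogl} and a form of von Neumann's error correction by redundancy~\cite{vN}.

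\subsection{Overview of the Paper}
Section~\ref{ModelSec} contains the notation and a lemma on equilibrium fluxes.

\subsubsection{The Network}
The CRN is defined in Section~\ref{NetSec}. Its core is a Schl\"ogl model which favors $z_0$ and which runs only in the presence of catalysts, called leaders. When some pool of leaders has two active molecules, this model dominates the other reactions that act on the bistable species. This is always the case at the macroscopic level, which gives assertions~(a) and~(c) in Section~\ref{MacroSec}.

\subsubsection{A Computation at the Boundary}
When each pool of leaders has one active molecule, the dominant reactions are blocked and five timescales separate. This regime is studied in Section~\ref{BoundSec}. Since every reaction can be undone, we do not try to drive a machine forward. A random walk moves tokens between counters, and a finite automaton checks whether the walk happens to execute a given program. With few tokens, at most of order $\log N$, a correct execution can occur in polynomial time. The automaton is stored in two pools of $N$ molecules, which makes it reliable.

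\subsubsection{Selection of the Equilibrium}
If the program answers $1$, the automaton turns on a reaction that carries the system from $z_0$ to $z_1$. Reaching the boundary has an exponentially small probability, but this is still much more likely than a return from $z_1$. Theorem~\ref{Main} follows in Section~\ref{SelSec}.

\section{Mathematical Framework}\label{ModelSec}

\subsection{Notation}
The number of copies of a species $S$ in state $x$ is $x_S$. If $y$, $y'$ and $w$ are complexes,
\[
y\xrightleftharpoons[\kappa']{\kappa}y'\ \Big|\ w
\]
denotes the reaction $y+w\rightharpoonup y'+w$ with constant $\kappa$, together with its reverse with constant $\kappa'$. We call $w$ the \emph{catalyst}. The letters $c$ and $C$ denote positive constants which may depend on the CRN, but not on $N$ or on the state.

\subsection{The Quasi-Potential}
As in~\cite{ADE}, let
\[
L(z,\xi)=\sup_{\lambda\in\R^n}\Big(\langle\lambda,\xi\rangle-\sum_{r\in\mathcal R}\kappa_rz^{y_r^-}\big(e^{\langle\lambda,y_r^+-y_r^-\rangle}-1\big)\Big).
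\]
The quasi-potential $V(z,z')$ is the infimum of $\int_0^T L(\phi(t),\dot\phi(t))\,dt$ over all $T>0$ and all absolutely continuous paths $\phi$ in $\mathcal P$ from $z$ to $z'$. The paths may visit the boundary of $\mathcal P$.

\subsection{Fluxes at Equilibrium}
Consider an irreducible Markov process on a finite set, with rates $q(x,x')$ and invariant distribution $\pi$. Let $\xi$ be an integer-valued function whose increments at jumps are in $\{-1,0,1\}$. The \emph{flux} of $\xi$ at level $k$ is
\[
\Phi(k)=\sum_{\xi(x)=k,\ \xi(x')=k+1}\pi(x)q(x,x').
\]

\begin{lemma}\label{Flux}
Suppose that, in every state, the total rate of the jumps that change $\xi$ lies in $[\lambda_1,\lambda_2]$, with $\lambda_1>0$. Then
\[
\lambda_1\,\pi(\xi=k)\le\Phi(k-1)+\Phi(k)\le\lambda_2\,\pi(\xi=k).
\]
If, from every state with $\xi=k$, the probability that the next change of $\xi$ is $+1$ lies in $[p_1,p_2]$, then
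\[
p_1\big(\Phi(k-1)+\Phi(k)\big)\le\Phi(k)\le p_2\big(\Phi(k-1)+\Phi(k)\big).
\]
\end{lemma}

The proof is in the Appendix.

\section{Construction of the CRN}\label{NetSec}

\subsection{A Program with Tokens}\label{ProgSec}
Counter machines compute all computable functions~\cite{Minsky}. Hence there is a deterministic machine $\mathcal M$ with $D\ge2$ counters which starts from empty counters, never halts, and prints $\sigma_0,\sigma_1,\ldots$ in this order. Let $M_k$ be the largest total content of its counters up to the printing of $\sigma_k$. We may assume that
\begin{equation}\label{Pad}
M_{k+1}\ge 2^{M_k}.
\end{equation}
Indeed, extra counters can record the number of increments made so far, and the machine can fill a counter with a suitable function of this number before each printing. Define
\[
\Sigma=\bigcup_{k:\,\sigma_k=1}[M_k,M_{k+1})\cap\N,\qquad N_k=3^{M_k^{D+3}}.
\]

Let $m=D+2$, and consider $M$ tokens distributed among boxes $R_0,\ldots,R_m$. An \emph{instruction} tests whether a box is empty, or moves one token between $R_0$ and another box. A token is only requested from a box known to be non-empty. Our program has two flags and proceeds as follows.
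\begin{enumerate}
\item Move all tokens to $R_0$.
\item Run $\mathcal M$ with counters $R_1,\ldots,R_D$, taking tokens from $R_0$ and returning them there, until an increment is required while $R_0$ is empty.
\item If the last symbol printed was $1$, raise the first flag. Otherwise stop.
\item Move all tokens to $R_0$, run the loop $\mathcal L_m$, raise the second flag and stop.
\end{enumerate}
Here $\mathcal L_0$ is a single test. The loop $\mathcal L_j$ repeats, while $R_0$ is non-empty, the operation ``move a token from $R_0$ to $R_j$ and run $\mathcal L_{j-1}$''. It then empties $R_j$ into $R_0$.

\begin{lemma}\label{Prog}
From any initial distribution of $M$ tokens, the program raises no flag if $M\notin\Sigma$, and both flags if $M\in\Sigma$. In the second case, the numbers $i_1$ and $i_2$ of instructions executed before the two flags satisfy
\[
M\le i_1\le C(M+1)^D,\qquad \binom{M}{D+2}\le i_2\le C(M+1)^{D+2}.
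\]
\end{lemma}

\begin{proof}
The symbol $\sigma_k$ is printed if and only if $M_k\le M$, which gives the first assertion. Step~(b) empties $R_0$, so $i_1\ge M$. The machine $\mathcal M$ never repeats a configuration, because its counters are unbounded. It has at most $C(M+1)^D$ configurations of total content at most $M$, which gives the upper bound on $i_1$. By induction on $j$, the loop $\mathcal L_j$ started with $a$ tokens in $R_0$, and none in $R_1,\ldots,R_j$, executes between $\binom aj$ and $C(a+1)^j$ instructions.
\end{proof}

\subsection{A Walker and an Automaton}\label{AutoSec}
A \emph{walker} moves on the complete bipartite graph with sides $\{H,G\}$ and $\{Q_0,\ldots,Q_m\}$. The first side has \emph{parity} $0$ and the second has parity $1$. For $j\ge1$, the step from $G$ to $Q_j$ moves a token from $R_0$ to $R_j$, and the opposite step moves it back. The other edges move no token and are called \emph{free}.

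Set $j(Q_j)=j$ and $j(H)=j(G)=0$. When the walker is at a vertex $Q$, the current \emph{letter} is $(Q,\beta)$, where $\beta=0$ if $R_{j(Q)}$ is empty and $\beta=1$ otherwise. Each instruction is performed by a route from $H$ to $H$:
\[
\begin{array}{ll}
\text{test } R_j: & H,\ Q_j,\ H;\\
\text{move a token from } R_0 \text{ to } R_j: & H,\ Q_0,\ G,\ Q_j,\ H;\\
\text{move a token from } R_j \text{ to } R_0: & H,\ Q_j,\ G,\ Q_0,\ H.
\end{array}
\]

A finite automaton reads the successive letters, without any influence on the walker. In its initial state $s_0$ it is waiting, and both flags are down. Whenever it is waiting and the walker is at $H$, it begins an \emph{attempt}. This means that it executes the program from the beginning, for as long as the walker follows the routes of the successive instructions. The results of tests are read from the letters. If the walker leaves the prescribed route, or if the program stops, the attempt ends and the automaton is waiting again. A new attempt begins at once if the walker is then at $H$.

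Flags raised during an attempt are never lowered. A state is \emph{accepting} if the first flag is raised and the second is not. We write $\mathcal A$ for the set of states and $\Delta(s,Q,\beta)$ for the transition function.

\subsection{The Parameters}\label{ParSec}
The bistable part of the CRN has birth and death rates
\[
b(u)=(1-u)(12+800u^2),\qquad d(u)=u(178+200u^2),\qquad u\in[0,1].
\]
They satisfy $b+d\ge12$, $d\le378$ and
\[
b(u)-d(u)=-1000\,(u-0.1)(u-0.3)(u-0.4).
\]
Let $p=b/(b+d)$ and $\Psi(u)=\int_{0.1}^u\log(d/b)$. The function $d$ is increasing, with $d(0.3)=58.8$. The integrals of $|b-d|$ over $[0.1,0.3]$ and $[0.3,0.4]$ are $4/15$ and $1/24$. Since $1-1/t\le\log t\le t-1$, we get
\begin{equation}\label{Barriers}
\Psi(0.3)\ge\frac{4/15}{58.8}>0.004,\qquad \Psi(0.3)-\Psi(0.4)\le\frac{1/24}{58.8}<0.001 .
\end{equation}
Thus $\Psi>0$ on $[1/5,1/2]$. Moreover $\Psi(1/3)>\Psi(3/8)$, and $p<1/2$ on $[1/2,1]$. Define $r_\pm=(p\pm\rho)/(1-p\mp\rho)$. There is therefore $h>0$ such that, for all sufficiently small $\rho>0$,
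\begin{equation}\label{Rho}
\sup_{1/5\le u\le1}\int_{0.1}^u\log r_+\le-h,\qquad
\int_{1/3}^{3/8}\log r_-\ge h,\qquad 1-\rho\ge e^{-h/8}.
\end{equation}
We fix such a $\rho$, small enough also for Section~\ref{MacroSec}, and then $\alpha\in(0,1)$ such that
\begin{equation}\label{Alpha}
13\int_0^1\log(1+2\alpha/s)\,ds\le h/8 .
\end{equation}
These numbers do not depend on $(\sigma_k)$. Set
\[
K_1=\frac{5000}{\rho},\qquad K_2=\frac{2K_1}{\rho},\qquad \delta=\frac{\rho}{2K_1},\qquad \omega=\frac{\delta^2}{|\mathcal A|}.
\]
The last two parameters, $\theta>0$ and $\eta\in(0,\rho/100)$, are chosen in the proof of Proposition~\ref{ODEProp}. All parameters are taken rational.

\subsection{Species and Reactions}\label{ReacSec}
The pools are the following.
\begin{itemize}
\item Twelve \emph{leader pools}: the pools $\{F_i,E_i\}$ for $1\le i\le10$, the walker pool $\{F_{11},H,G,Q_0,\ldots,Q_m\}$, and the clock pool $\{F_{12},\Off,\On\}$.
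\item The token pool $\{F_{13},R_0,\ldots,R_m\}$.
\item Two \emph{banks} $\{Z^i_s,\ s\in\mathcal A\}$, for $i=0,1$.
\item The bistable pool $\{U,U'\}$ and the solvent $\{W\}$.
\end{itemize}
Each of the first fifteen pools has a \emph{hub}, which is $F_i$, or $Z^i_{s_0}$ for a bank. The other species of a leader pool are called \emph{active}. In state $x$, we denote by $\ell_i$ the number of active molecules of the $i$th leader pool, and we set
\[
M=\sum_{j=0}^m x_{R_j},\qquad u=\frac{x_U}{N},\qquad g=\frac1N\sum_{s\text{ accepting}}x_{Z^0_s}.
\]
Let $E^{[k]}=E_1+\cdots+E_k$. We now list the reactions, with their nominal constants $\bar\kappa_r$.

\subsubsection*{Exchange reactions}
Consider one of the first fifteen pools, with hub $F$ and $k$ other species. For each of these species $S$, and each choice of an active species $S_i$ in the $i$th leader pool, $1\le i\le12$, we include
\begin{equation}\label{Exch}
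F\xrightleftharpoons[1]{\alpha/k}S\ \Big|\ S_1+\cdots+S_{12}.
\end{equation}

\subsubsection*{Bistable reactions}
We include
\begin{equation}\label{Schl}
U'\xrightleftharpoons[178K]{12K}U\ \Big|\ w,\qquad\qquad U'+2U\xrightleftharpoons[200K]{800K}3U\ \Big|\ w
\end{equation}
for the following values of $(w,K)$: the pair $(E^{[10]},1)$; the pair $(2S,K_2)$ for each active species $S$; the pair $(S+S',2K_2)$ for each set $\{S,S'\}$ of two active species of the same pool. For each accepting state $s$, we also include
\begin{equation}\label{Force}
U'\xrightleftharpoons[\rho]{K_1}U\ \Big|\ Z^0_s+E^{[10]}.
\end{equation}

\subsubsection*{Machine reactions}
The clock and the walker move by the following reactions, all with constant $\theta$:
\begin{equation}\label{Walk}
\begin{gathered}
\Off\rightleftharpoons\On\ \big|\ E^{[8]},\qquad G\rightleftharpoons Q_0\ \big|\ E^{[7]},\qquad H\rightleftharpoons Q_j\ \big|\ E^{[7]}\quad(0\le j\le m),\\
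G+R_0\rightleftharpoons Q_j+R_j\ \big|\ E^{[6]}\quad(1\le j\le m).
\end{gathered}
\end{equation}
For $i\in\{0,1\}$ and all $s\ne s'$ in $\mathcal A$, there is a \emph{reset} reaction
\begin{equation}\label{Reset}
Z^i_s\rightharpoonup Z^i_{s'}\ \big|\ \Off,
\end{equation}
with constant $\theta$ if $s'=s_0$, and $\theta\omega$ otherwise. For each vertex $Q$ of parity $i$, each $a\in\mathcal A$, each $\beta\in\{0,1\}$ and all $s\ne s'$, there is a \emph{writing} reaction
\begin{equation}\label{Write}
Z^i_s\rightharpoonup Z^i_{s'}\ \big|\ \On+Q+2Z^{1-i}_a+
\begin{cases}R_{j(Q)}&\text{if }\beta=1,\\ E_1&\text{if }\beta=0,\end{cases}
\end{equation}
with constant $\theta\omega^{1-\beta}$ if $s'=\Delta(a,Q,\beta)$, and $\theta\omega^{2-\beta}$ otherwise.

\medskip
This CRN is reversible and its complexes have size at most $13$. We add copies of $W$ to each catalyst so that all complexes have size exactly $13$. The set of rate constants is
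\[
\mathcal K=\big\{\kappa:\ |\kappa_r/\bar\kappa_r-1|<\eta/2\ \text{ for all } r\big\}.
\]

\subsection{The Markov Process}
Let $\Gamma_N$ be the set of states with $N$ molecules in each pool and $\ell_i\ge1$ for $1\le i\le12$. This set is closed: only~\eqref{Exch} changes $\ell_i$, and it leaves an active catalyst in each leader pool. It is irreducible for $N\ge2$. Indeed, the exchange reactions can move any molecule through its hub, the last active molecule of a pool can be replaced after another one has been created, and $U'\rightleftharpoons U$ is always catalyzed. The reaction vectors span the space of vectors with zero sum on each pool.

From now on all rates are divided by $N^{13}$, which does not change $\pi_N$. Since $x_W=N$, for large $N$ a reaction of Section~\ref{ReacSec} with source $y$, solvent omitted, has rate
\begin{equation}\label{Red}
\kappa'_r\,\frac{x^{(y)}}{N^{\|y\|}},\qquad\text{with}\quad|\kappa'_r/\bar\kappa_r-1|\le\eta .
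\end{equation}

Let $\gamma=\prod_{i=1}^{12}(\ell_i/N)$. Up to a factor in $[1-\eta,1+\eta]$, the exchange reactions have the following rates:
\begin{equation}\label{ExRates}
\begin{array}{llll}
\ell_i\to\ell_i+1:&\gamma\alpha(1-\ell_i/N),\qquad&\ell_i\to\ell_i-1:&\gamma(\ell_i-1)/N,\\[2pt]
M\to M+1:&\gamma\alpha(1-M/N),\qquad&M\to M-1:&\gamma M/N.
\end{array}
\end{equation}
Up to such a factor and a factor $1+O(1/N)$, the coordinate $x_U$ jumps by $\pm1$ at the rates
\begin{equation}\label{URates}
\lambda_+=\Lambda\, b(u)+K_1\varepsilon g\,(1-u),\qquad \lambda_-=\Lambda\, d(u)+\rho\,\varepsilon g\,u,
\end{equation}
where
\[
\varepsilon=\prod_{i=1}^{10}\frac{\ell_i}{N},\qquad \Lambda=\varepsilon+K_2\sum_{i=1}^{12}\frac{\ell_i(\ell_i-1)}{N^2}.
\]

\begin{definition}
A state of $\Gamma_N$ is \emph{solitary} if $\ell_i=1$ for all $1\le i\le12$.
\end{definition}

In a state that is not solitary, $\ell=\max_i\ell_i$ is at least $2$. Then $\varepsilon\le(\ell/N)^2\le2\ell(\ell-1)/N^2$, and therefore
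\begin{equation}\label{Dom}
K_1\varepsilon\le\rho\Lambda .
\end{equation}
Reaction~\eqref{Force} is thus a small perturbation of~\eqref{Schl}, except in solitary states.

\section{The Macroscopic Picture}\label{MacroSec}

In this section $\ell_i$, $u$ and $g$ denote concentrations. A point of $\mathcal P$ is written $z=(v,u)$, where $v$ describes the first fifteen pools. The rates of increase and decrease of $u$ in~\eqref{ODE} are denoted by $B_+(z)$ and $B_-(z)$. Up to a factor in $[1-\eta,1+\eta]$, they are given by~\eqref{URates} with $\varepsilon=\ell_1\cdots\ell_{10}$ and $\Lambda=\varepsilon+K_2\sum_i\ell_i^2$. Relation~\eqref{Dom} now holds on the whole of $\mathcal P$, so solitary states leave no trace at this level.

\begin{proposition}\label{ODEProp}
If $\theta$ and $\eta$ are small enough, assertion~(a) of Theorem~\ref{Main} holds, and the convergence holds for every initial point with $\ell_1\cdots\ell_{12}>0$. The $u$-coordinates $u_0$, $u_*$, $u_1$ of $z_0$, $z_*$, $z_1$ are within $O(\rho)$ of $0.1$, $0.3$, $0.4$. In particular,
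\begin{equation}\label{Order}
u_0<1/5<u_*<1/3<u_1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} The component $v$ solves an autonomous equation $\dot v=f(v)$. Let $\gamma=\ell_1\cdots\ell_{12}$. Only the exchange reactions change $\ell_i$, and when $\ell_i\le\alpha/4$,
\[
\dot\ell_i\ge\gamma\big((1-\eta)\alpha(1-\ell_i)-(1+\eta)\ell_i\big)\ge\gamma\alpha/4 .
\]
The compact convex set $\Omega=\{v:\ell_i\ge\alpha/4\text{ for all }i\}$ is therefore forward invariant, and every solution with $\gamma>0$ enters it.

On $\Omega$ we have $\gamma\ge(\alpha/4)^{12}$, and we may replace $f$ by $f/\gamma$ through a time change. Take the species other than hubs as coordinates. With nominal constants, the exchange reactions contribute $(\alpha/k)v_F-v_S$ to the coordinate $S$ of $f/\gamma$. This field is affine, and its Jacobian matrix is symmetric with eigenvalues $-1$ and $-1-\alpha$. The rest of $f/\gamma$ has a $C^1$ norm on $\Omega$ at most $C(\theta+\eta)$, where $C$ can be computed from the list of reactions. We choose $\theta$ and $\eta$ so that this is at most $1/2$.

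The flow of $f/\gamma$ then contracts Euclidean distances in $\Omega$ at rate $1/2$. It has a unique equilibrium $v^*$, which attracts $\Omega$, and the eigenvalues of $Df(v^*)$ have negative real parts. The point $v^*$ is positive. Otherwise, an exchange reaction would produce some absent species, since $\gamma(v^*)>0$.

\emph{Step 2.} The remaining equation is $\dot u=\Lambda(v)P(v,u)$. By~\eqref{Dom}, $P(v,\cdot)$ is a cubic polynomial whose coefficients are within $O(\rho)$ of those of $b-d$, with an absolute constant. For small $\rho$, the polynomial $P(v^*,\cdot)$ has three simple roots $u_0<u_*<u_1$, located as stated. The Jacobian matrix of~\eqref{ODE} is block triangular, which gives hyperbolicity and stability.

Finally, suppose that $v(t)\to v^*$. The set of limit points of $u(t)$ is an interval. For large $t$, a level that is not a root of $P(v^*,\cdot)$ can be crossed in one direction only. The interval is therefore a single point, and this point is a root.
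\end{proof}

\begin{proposition}\label{QP}
If $\rho$ is small enough, then $V(z_1,z_0)<0.001$ and $V(z_0,z_1)>0.004$.
\end{proposition}

\begin{proof}
By~\eqref{Dom} and $b+d\ge12$, we have $B_+\le(p(u)+\rho)(B_++B_-)$ on $\mathcal P$. Hence $B_+\le r_+(u)B_-$ when $u\ge0.1$.

Let $\chi(u)=\max(0,-\log r_+(u))$ on $[0.1,0.3]$, and $\chi=0$ elsewhere. In the definition of $L$, take the vector $\lambda$ whose only non-zero coordinate is $\lambda_U=\chi(u)$. The sum over the reactions equals $(e^{\chi}-1)(B_+-e^{-\chi}B_-)\le0$. Thus $L(z,\xi)\ge\chi(u)\xi_U$, and $V(z_0,z_1)\ge\int_{u_0}^{u_1}\chi$. This bound tends to $\Psi(0.3)$ as $\rho\to0$.

For the opposite direction, keep $v$ equal to $v^*$, which has no cost. Move $u$ from $u_1$ to $u_*$ according to $\dot u=B_--B_+$. The cost per unit of time is $(B_+-B_-)\log(B_+/B_-)$. Then follow~\eqref{ODE} from $u_*$ to $u_0$. Small neighborhoods of the three equilibria can be crossed at unit speed with an arbitrarily small cost. Hence
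\[
V(z_1,z_0)\le\int_{u_*}^{u_1}\log(B_+/B_-)\le\int_{u_*}^{u_1}\log r_+ ,
\]
and this bound tends to $\Psi(0.3)-\Psi(0.4)$ as $\rho\to0$. We conclude with~\eqref{Barriers}.
\end{proof}

\section{A Computation at the Boundary}\label{BoundSec}

In a solitary state there is one walker and one clock molecule. Since $0\le M\le N$, Relation~\eqref{Red} gives the following orders of magnitude.
\[
\begin{array}{l|l}
\text{Reactions}&\text{Order of the rate}\\\hline
\text{reset or writing, per molecule of the bank concerned}&\text{at least } N^{-4}\\
\text{steps of the walker}&\text{between } N^{-8} \text{ and } N^{-7}\\
\text{switches of the clock}&N^{-9}\\
\text{jumps of } x_U&N^{-10}\\
\text{exchange reactions}&N^{-12}
\end{array}
\]

The \emph{boundary process} is the process started from a solitary state in which only the machine reactions are kept. Its number $M$ of tokens is constant. The clock and the pair (walker, tokens) are independent Markov processes, and they drive the banks. Define
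\[
J_N=\big[(\log N)^{1/(D+3)},\ 4\log N\big],\qquad M_N^*=\big\lceil(\log N)^{1/(D+1)}\big\rceil,
\]
so that $M_N^*\in J_N$ for large $N$. All limits in this section are uniform over the initial states and the values of $M$ under consideration.

\subsection{The Automaton}

\begin{lemma}\label{AutoLem}
Let $s_k$ be the state of the automaton, started from $s_0$, after it has read the first $k$ letters of the walker in the boundary process. With probability tending to $1$, the following holds for all $k\in[N^{0.8},N^{2.2}]$.
\begin{enumerate}
\item If $M\notin\Sigma\cap J_N$, then $s_k$ is not accepting.
\item If $M=M_N^*\in\Sigma$, then $s_k$ is accepting.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M\notin\Sigma$, no flag is ever raised, by Lemma~\ref{Prog}. Assume that $M\in\Sigma$.

\emph{Upper bound.} Each instruction requires the walker to choose a given edge among the $m+1\ge5$ edges at $H$, which has conditional probability at most $1/2$. At most $N^{2.2}$ attempts begin during the first $N^{2.2}$ letters. If a flag requires at least $i$ instructions, the probability that it is raised by then is at most
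\begin{equation}\label{Upper}
N^{2.2}\,2^{-i}.
\end{equation}

\emph{Lower bound.} Each possible step of the walker has probability at least $c/(M+1)$. From any situation, at most four steps along free edges start a new attempt: go to $H$, leave by an edge that is not the prescribed one, and come back. Suppose that a flag requires at most $i$ instructions. In each block of $4i+4$ steps, a complete execution up to this flag has conditional probability at least $(c/(M+1))^{4i+4}$. If
\begin{equation}\label{Lower}
(i+1)\log(M+2)=o(\log N),
\end{equation}
this probability is at least $N^{-1/2}$ for large $N$, and the first $N^{0.8}$ letters contain at least $N^{0.7}$ blocks. The flag is then raised within these letters with probability tending to $1$.

\emph{Conclusion.} We use the bounds of Lemma~\ref{Prog}. If $M>4\log N$, then~\eqref{Upper} tends to $0$ for the first flag, because $4\log2>2.2$. If $M<(\log N)^{1/(D+3)}$, then~\eqref{Lower} holds for the second flag. This proves~(a). If $M=M_N^*$, then~\eqref{Lower} holds for the first flag. Moreover $\binom{M}{D+2}/\log N\to+\infty$, so~\eqref{Upper} tends to $0$ for the second flag. This proves~(b).
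\end{proof}

\subsection{The Banks}
We say that bank $i$ \emph{holds} $s$ if $x_{Z^i_s}\ge(1-\delta)N$. The next lemma, proved in the Appendix, shows that each sojourn of the walker performs one transition of the automaton and that errors do not accumulate.

\begin{lemma}\label{BankLem}
In the boundary process, condition on the paths of the clock and of the walker, and on the banks up to time $t_0$. Let $t_1\ge t_0+N^{4.5}$. For large $N$, each of the following statements holds with probability at least $1-2\exp(-\delta^2N/2)$.
\begin{enumerate}
\item If the clock is $\Off$ on $(t_0,t_1)$, then both banks hold $s_0$ at time $t_1$.
\item Suppose that, on $(t_0,t_1)$, the clock is $\On$ and the walker stays at a vertex $Q$ of parity $i$, with letter $(Q,\beta)$. If bank $1-i$ holds $a$ at time $t_0$, then it is unchanged at time $t_1$, and bank $i$ then holds $\Delta(a,Q,\beta)$.
\end{enumerate}
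\end{lemma}

\begin{proposition}\label{Output}
Let $T=N^{9.5}$ and, for the boundary process, let $\bar g=T^{-1}\int_0^T\E(g(t))\,dt$. For large $N$ and every initial state,
\begin{enumerate}
\item if $M\notin\Sigma\cap J_N$, then $\bar g\le2\delta$;
\item if $M=M_N^*\in\Sigma$, then $\bar g\ge1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $0\le g\le1$, it suffices to estimate $\E(g(t))$ uniformly for $t\in[N^{9.25},T]$.

The two rates of the clock are of order $N^{-9}$. With probability tending to $1$, its last switch $t'$ before $t$ lies in $[t-N^{9.1},t-N^{8.9}]$, and there is no switch in $[t'-N^{4.5},t')$. The clock is $\On$ at time $t$ with probability at least $1/3$. We condition on a path of the clock with the properties just stated for $t'$.

If the clock is $\Off$ at time $t$, Lemma~\ref{BankLem}(a) shows that $g(t)\le\delta$ with probability tending to $1$.

Suppose that it is $\On$. By the same lemma, both banks hold $s_0$ at time $t'$ with probability tending to $1$. The jump rate of the walker lies between $cN^{-8}$ and $CN^{-7}$. Its jumps cut $[t',t]$ into $k$ intervals, and a comparison with Poisson processes shows that $N^{0.8}+1\le k\le N^{2.2}$ with probability tending to $1$. The probability that one of these intervals is shorter than $N^{4.5}$ is at most
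\[
C\,N^{9.1-7}\,N^{4.5-7}=CN^{-0.4}.
\]
The parity of the walker alternates, so Lemma~\ref{BankLem}(b) applies to the $k$ intervals in turn. Outside an event of probability at most $2N^{2.2}\exp(-\delta^2N/2)$, bank $0$ holds $s_{k-1}$ or $s_k$ at time $t$. Here $s_1,s_2,\ldots$ are the states of the automaton that reads the letters from time $t'$ on.

We now apply Lemma~\ref{AutoLem}. In case~(a) we obtain $\E(g(t))\le\delta+o(1)$. In case~(b) we obtain $\E(g(t))\ge(1-\delta)/3-o(1)$.
\end{proof}

\subsection{An Averaging Estimate}
We return to the full process. Let $p_N(x)$ be the probability that, starting from $x\in\Gamma_N$, the next jump of $x_U$ is $+1$.

\begin{proposition}\label{Odds}
For large $N$, the following holds.
\begin{enumerate}
\item For all $x\in\Gamma_N$, $p_N(x)\ge p(u)-\rho$.
\item If $\Sigma\cap J_N=\emptyset$, then $p_N(x)\le p(u)+\rho$ for all $x\in\Gamma_N$.
\item Suppose that $M_N^*\in\Sigma$, and let $x$ be solitary with $M=M_N^*$ and $u\le1/3$. With probability at least $1-\rho$, the next jump of $x_U$ is $+1$ and occurs before any exchange reaction.
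\end{enumerate}
\end{proposition}

\begin{proof}
The factors omitted in~\eqref{URates} change the ratios considered below by at most $2\eta+o(1)$, which is less than $\rho/4$ for large $N$.

Since $\varepsilon\le\Lambda$ and $b+d\ge12$, in every state
\[
\frac{\lambda_+}{\lambda_++\lambda_-}\ge\frac{b}{b+d+\rho}\ge p-\frac{\rho}{12}.
\]
This proves~(a). In a state that is not solitary, Relation~\eqref{Dom} gives
\begin{equation}\label{UpOdds}
\frac{\lambda_+}{\lambda_++\lambda_-}\le\frac{b+\rho}{b+d+\rho}\le p+\frac{\rho}{12}.
\end{equation}

Let $x$ be solitary, and let $\tau$ be the first instant of a jump of $x_U$ or of an exchange reaction. Up to $\tau$, the process can be coupled to coincide with the boundary process $(\widetilde X(t))$, and $\Lambda=\varepsilon=N^{-10}$. With $T=N^{9.5}$, the event $\{\tau\le T\}$ has probability $O(N^{-1/2})$. Write $\lambda'_\pm$ for the exact jump rates of $x_U$. The probability that $\tau\le T$ and that $x_U$ jumps by $\pm1$ at time $\tau$ is
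\[
\E\int_0^{T\wedge\tau}\lambda'_\pm(\widetilde X(t))\,dt=\E\int_0^{T}\lambda'_\pm(\widetilde X(t))\,dt+O(1/N).
\]
The sum of the two main terms is at least $cN^{-1/2}$. The probability that $\tau\le T$ and that an exchange reaction occurs at time $\tau$ is $O(N^{-5/2})$.

Conditionally on $\tau\le T$, an exchange reaction thus has probability $o(1)$. Up to an error $2\eta+o(1)$, an upward jump has probability
\[
\frac{b+K_1\bar g\,(1-u)}{b+d+K_1\bar g\,(1-u)+\rho\,\bar g\,u}.
\]
Under the assumption of~(b), Proposition~\ref{Output} gives $K_1\bar g\le\rho$, and this ratio is at most $p+\rho/12$. Under the assumptions of~(c), it gives $K_1\bar g\,(1-u)\ge K_1/6$, and the ratio is at least $1-6\cdot379/K_1\ge1-\rho/2$.

These estimates are uniform over solitary states with given $M$ and $u$. By the Markov property at the multiples of $T$, they hold for the event at time $\tau$ without conditioning. This proves~(c), and~(b) for solitary states.

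Finally, let $x$ be non-solitary. Either $x_U$ jumps before a solitary state is reached, and~\eqref{UpOdds} applies to this jump, or the strong Markov property reduces the problem to the solitary case.
\end{proof}

\section{Selection of the Equilibrium}\label{SelSec}

Let $\Phi$ be the flux of $x_U$. The total jump rate of $x_U$ lies between $cN^{-10}$ and $C$, so Lemma~\ref{Flux} gives
\begin{equation}\label{PhiPi}
\Phi(k)\le C,\qquad \pi_N(u=k/N)\le CN^{10}\big(\Phi(k-1)+\Phi(k)\big).
\end{equation}

\subsection{When the Program Answers 0}

\begin{proposition}\label{Zero}
If $N$ is large and $\Sigma\cap J_N=\emptyset$, then $\pi_N(u\ge1/5)\le e^{-hN/2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Flux} and Proposition~\ref{Odds}(b), we have $\Phi(k)\le r_+(k/N)\Phi(k-1)$ for $N/10\le k\le N$. The function $\log r_+$ is continuous on $[0.1,1]$. A comparison of Riemann sums with~\eqref{Rho} gives $\Phi(k)\le e^{-hN+o(N)}$, uniformly for $k\ge N/5-1$. We conclude with~\eqref{PhiPi}.
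\end{proof}

\subsection{When the Program Answers 1}

\begin{proposition}\label{One}
If $N$ is large and $M_N^*\in\Sigma$, then $\pi_N(u\le1/3)\le e^{-hN/2}$.
\end{proposition}

\begin{proof}
Let $k_1=\lfloor N/3\rfloor$. By Lemma~\ref{Flux} and Proposition~\ref{Odds}(a), we have $\Phi(k)\ge r_-(k/N)\Phi(k-1)$ for $k_1<k\le3N/8$. With~\eqref{Rho} and~\eqref{PhiPi}, this gives
\begin{equation}\label{Small}
\Phi(k_1)\le e^{-hN+o(N)}.
\end{equation}
We now describe a way for $x_U$ to exceed $k_1$, from any state with $x_U\le k_1$.

\emph{Step 1. Reaching the boundary.}
Let $\nu=M+\sum_i(\ell_i-1)$, so that $0\le\nu\le13N$. By~\eqref{ExRates}, $\nu$ increases at rate at most $(1+\eta)13\alpha\gamma$ and decreases at rate at least $(1-\eta)\gamma\nu/N$. Its next change is therefore a decrease with probability at least $1/(1+26\alpha N/\nu)$. By~\eqref{Alpha}, the probability that $\nu$ reaches $0$ without any increase is at least
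\[
\prod_{j=1}^{13N}\Big(1+\frac{26\alpha N}{j}\Big)^{-1}\ge\exp\Big(-13N\int_0^1\log(1+2\alpha/s)\,ds\Big)\ge e^{-hN/8}.
\]
The state is then solitary and has no token.

\emph{Step 2. Creating the tokens.}
In a solitary state with $M\le M_N^*$, Relation~\eqref{ExRates} shows that the next change of $\nu$ is the creation of a token with probability at least $c$. The next $M_N^*$ changes are all of this type with probability at least $c^{M_N^*}\ge N^{-C}$.

\emph{Step 3. Crossing the barrier.}
By Proposition~\ref{Odds}(c), with probability at least $(1-\rho)^N\ge e^{-hN/8}$, the coordinate $x_U$ now increases until it exceeds $k_1$, before any exchange reaction.

\emph{Step 4. Conclusion.}
The three steps involve at most $15N$ waiting times for a change of $\nu$ or of $x_U$. Each of these changes occurs at rate at least $cN^{-12}$ in every state. The probability that one of the waiting times exceeds $N^{14}$ is thus at most $15Ne^{-cN^2}$.

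Consequently, from any state with $x_U\le k_1$, a jump of $x_U$ from $k_1$ to $k_1+1$ occurs before time $15N^{15}$ with probability at least $e^{-hN/3}$. At equilibrium, the expected number of such jumps before that time is $15N^{15}\Phi(k_1)$. Hence
\[
\pi_N(u\le1/3)\,e^{-hN/3}\le15N^{15}\,\Phi(k_1),
\]
and the result follows from~\eqref{Small}.
\end{proof}

\subsection{The Limit Points}

\begin{proposition}\label{LimPts}
Every limit point of $(\pi_N)$ is carried by $\{z_0,z_*,z_1\}$.
\end{proposition}

\begin{proof}
Let $\Phi_i$ be the flux of $\ell_i$. By~\eqref{ExRates}, the total rate of change of $\ell_i$ lies between $cN^{-12}$ and $C$. When $\ell_i\le\alpha N/4$, its rate of increase is at least twice its rate of decrease. Lemma~\ref{Flux} gives $\Phi_i(k)\ge2\Phi_i(k-1)$ for $k\le\alpha N/4$. The equilibrium probability of $\{\ell_i\le\alpha N/8\}$ is therefore at most $CN^{13}2^{-\alpha N/8}$. A limit point $\mu$ is thus carried by the set where the active concentrations of the twelve leader pools are positive.

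By Kurtz's theorem~\cite{Kurtz}, if the rescaled initial states converge in the compact set $\mathcal P$, then $(X(Nt)/N)$ converges, in the time unit of~\eqref{Red}, to the corresponding solution of~\eqref{ODE}. Hence $\mu$ is invariant under the flow of~\eqref{ODE}. By Proposition~\ref{ODEProp}, $\mu$-almost every solution converges to one of the three equilibria, so $\mu$ is carried by them.
\end{proof}

The first part of this proof shows that the solitary states have an exponentially small probability at equilibrium.

\begin{proof}[Proof of Theorem~\ref{Main}]
The construction of Section~\ref{NetSec} and the choice of $\theta$ and $\eta$ are effective. Assertions~(a) and~(c) follow from Propositions~\ref{ODEProp} and~\ref{QP}.

By the definition of $N_k$ and by~\eqref{Pad}, for large $k$,
\[
(\log N_k)^{1/(D+3)}\ge M_k,\qquad 4\log N_k\le5M_k^{D+3}<M_{k+1}.
\]
Hence $J_N\subset[M_k,M_{k+1})$ for $N=N_k$, and $J_N\subset[M_k,M_{k+2})$ for $N_k\le N\le N_{k+1}$. For large $N\in I_0$ we thus have $\Sigma\cap J_N=\emptyset$, and for large $N\in I_1$ we have $M_N^*\in\Sigma$. Assertion~(b) now follows from Propositions~\ref{Zero}, \ref{One} and~\ref{LimPts}, together with~\eqref{Order}.
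\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
For~(a), take $(\sigma_k)=(0,0,1,1,0,0,1,1,\ldots)$. Every small neighborhood of $z_1$ has a probability that tends to $1$ along $I_1$. By Proposition~\ref{Zero}, this probability is at most $e^{-hN/2}$ along $I_0$. A rate function would then have infimum $0$ on a small closed ball around $z_1$, and infimum at least $h/2$ on a slightly larger open ball, which is impossible.

For~(b), take $\sigma_k=1$ for all $k$. Then $\pi_N\to\delta_{z_1}$, although $V(z_1,z_0)<V(z_0,z_1)$.

For~(c), fix a Turing machine and take the center of $\mathcal K$ as the vector of rate constants. Let $\sigma_k=1$ if the machine halts within $k$ steps, and $\sigma_k=0$ otherwise. Then $(\pi_N)$ converges, to $\delta_{z_1}$ if the machine halts and to $\delta_{z_0}$ if it does not. If instead $(\sigma_k)$ alternates until the machine halts and is constant afterwards, then $(\pi_N)$ converges if and only if the machine halts.
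\end{proof}

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma~\ref{Flux}}
At equilibrium, the flux out of $\{\xi\le k\}$ equals the flux into it. The flux from level $k+1$ to level $k$ is therefore $\Phi(k)$. The total flux out of level $k$ and the total flux into it are both equal to $\Phi(k-1)+\Phi(k)$. This gives the first assertion.

For $\xi(x)=k$, let $\varphi(x)$ be the probability that the next change of $\xi$ is $+1$, and set $\varphi=0$ on the other levels. Let $\mathcal Q$ be the generator. Conditioning on the first jump shows that, for $\xi(x)=k$,
\[
\mathcal Q\varphi(x)=-\sum_{\xi(x')=k+1}q(x,x').
\]
The relation $\sum_x\pi(x)\mathcal Q\varphi(x)=0$ thus reads
\[
\Phi(k)=\sum_{\xi(x)\ne k,\ \xi(x')=k}\pi(x)q(x,x')\varphi(x').
\]
The second assertion follows, since $p_1\le\varphi\le p_2$ on level $k$. \qed

\subsection{Proof of Lemma~\ref{BankLem}}
We begin with~(b). No reaction modifies bank $1-i$ or the tokens on $(t_0,t_1)$. The $N$ molecules of bank $i$ therefore evolve as independent Markov processes on $\mathcal A$. We measure their rates in the unit $\theta N^{-4}$.

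Let $s^*=\Delta(a,Q,\beta)$, let $k$ be the number of tokens in $R_{j(Q)}$, and let $\varpi=\max(k,\omega)$. For $a'\in\mathcal A$, set
\[
\zeta_{a'}=x_{Z^{1-i}_{a'}}\big(x_{Z^{1-i}_{a'}}-1\big)\big/N^2 .
\]
Since bank $1-i$ holds $a$, we have $\zeta_a\ge0.9$ for large $N$, and $\sum_{a'\ne a}\zeta_{a'}\le\delta^2$.

From any $s\ne s^*$, reaction~\eqref{Write} with parameters $(a,\beta)$ leads to $s^*$ at rate at least $(1-\eta)\zeta_a\varpi\ge\varpi/2$. The reactions that leave $s^*$, with parameters $(a',\beta')$, are of three kinds. Their nominal rates are bounded as follows.
\begin{itemize}
\item Those with $a'\ne a$ contribute at most $\delta^2(k+\omega)(1+\omega|\mathcal A|)\le4\delta^2\varpi$.
\item Those with $(a',\beta')=(a,\beta)$ contribute at most $\omega|\mathcal A|\varpi=\delta^2\varpi$.
\item Those with $a'=a$ and $\beta'\ne\beta$ are blocked if $k=0$. If $k\ge1$, they contribute at most $\omega(1+\omega|\mathcal A|)\le2\delta^2\varpi$.
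\end{itemize}
The rate of leaving $s^*$ is thus at most $7(1+\eta)\delta^2\varpi\le8\delta^2\varpi$.

Let $\lambda=\theta N^{-4}\varpi/2$, and let $f(t)$ be the probability that a given molecule is not in state $s^*$ at time $t$. Then $f'\le-\lambda f+16\delta^2\lambda$. Since $\varpi\ge\omega$ and $\delta\le1/64$, for large $N$,
\[
f(t_1)\le\exp\big(-\theta\omega\sqrt N/2\big)+16\delta^2\le\delta/2 .
\]
By Hoeffding's inequality, the probability that more than $\delta N$ molecules are outside $s^*$ at time $t_1$ is at most $\exp(-\delta^2N/2)$.

In case~(a), only the reset reactions act on the banks. In the unit $\theta N^{-2}$, a molecule enters $s_0$ at rate at least $1/2$ and leaves it at rate at most $2\delta^2$. The same argument applies to each of the two banks. \qed

\end{document}
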